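\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\elr}{\mathbf{r}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Deformation of contours and complex WKB}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Getmanenko and Tamarkin on analytic continuation of solutions of the Laplace transformed Schr\"odinger equation. The solution is a series of integrals over simplices, and a shortest path problem tells how to deform all the simplices at once. No assumption on Stokes curves is needed.
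\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{pde}
-\Psi_{xx}+V(x)\Psi_{ss}=0
\end{equation}
for a holomorphic function $\Psi(x,s)$. Here $V$ is a nonzero polynomial or, more generally, an entire function as in Sec.~\ref{potential}. The Laplace transform in $s$ turns \eqref{pde} into the Schr\"odinger equation $-\hbar^2\psi''+V\psi=0$, whose Stokes phenomenon is governed by the singularities of $\Psi$.

Getmanenko and Tamarkin \cite{GT} used microlocal sheaf theory to construct a surface that carries multivalued solutions of \eqref{pde} and extends infinitely in a cone of directions. We prove their theorem by a direct argument.

\subsection{Cauchy problem}

Let $\TP$ be the set of zeros of $V$, called turning points. Let $X$ be the universal cover of $\C\setminus\TP$, and fix $x_0\in X$. Fix also $\alpha\in(0,\pi/2)$ and put
$$
K=\{re^{i\phi}: r\ge0,\ |\phi|\le\alpha\},\qquad \elr_{\pm\alpha}=e^{\pm i\alpha}[0,\infty).
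$$
Let $S_\alpha=(0,\infty)\times(-\alpha,2\pi+\alpha)$, with the complex structure induced by the map $\pi_\alpha(r,\phi)=re^{i\phi}$. \emph{Initial data} are arbitrary pairs $\psi=(\psi_0,\psi_1)$ of holomorphic functions on $S_\alpha$.

Suppose we are given a complex surface $\cS$, a local biholomorphism $p:\cS\to X\times\C$, and a holomorphic map $h:S_\alpha\to\cS$ with $p(h(w))=(x_0,\pi_\alpha(w))$. A \emph{solution of the Cauchy problem on $\cS$} is a holomorphic function $\Psi$ that satisfies \eqref{pde} in the local coordinates $(x,s)$, with $\Psi\circ h=\psi_0$ and $\Psi_x\circ h=\psi_1$. For $x\in X$ we write $\cS_x=p^{-1}(\{x\}\times\C)$, and $p_x:\cS_x\to\C$ for the projection.

\subsection{Formulation of the result}

\begin{Thm}\label{surface}
There exist $\cS,p,h$ as above, with $\cS$ connected and Hausdorff, that have the following properties.

1) For all initial data the Cauchy problem has exactly one solution on $\cS$.

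2) For every $x\in X$, the map $p_x$ has a section over some half-plane $\Re s<-R$. In particular, $\cS\to X$ is surjective.

3) For every $x\in X$ there is a set $\Omega_x\subset\C$, with finitely many points in each half-plane $\Re s\le R$, such that every segment $[s,s']\subset\C\setminus\Omega_x$ with $s'-s\in K$ lifts to $\cS_x$, starting from any given point over $s$.
\end{Thm}

Part 3) implies the continuation property in the form given in \cite[Th.~1.1]{GT}.

\begin{Thm}\label{main}
Let $x\in X$, let $\bU\subset\C$ be an open parallelogram with sides parallel to $e^{i\alpha}$ and $e^{-i\alpha}$, and let $\sigma:\bU\to\cS_x$ be a section of $p_x$. Then the set $\Gamma=\Omega_x\cap\big((\bU+K)\setminus\bU\big)$ satisfies:

1) $\Gamma\cap(s-K)$ is finite for every $s\in\C$;

2) $\bU\subset(\bU+K)\setminus(\Gamma+\elr_{-\alpha})$;

3) $\sigma$ has a unique extension to a section over $(\bU+K)\setminus(\Gamma+\elr_{-\alpha})$.
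\end{Thm}

In \cite[Th.~1.1]{GT} the fiber is taken over a point of $\C\setminus\TP$. Such a fiber is a disjoint union of our fibers $\cS_x$, so the two formulations agree. The conditions imposed in \cite{GT} on the Stokes curves and on the position of $x_0$ are not needed here. The surface is constructed anew, and we do not claim that it is isomorphic to the one in \cite{GT}. The semi-orthogonal decomposition, which is the tool of that paper, is neither used nor reproved.

The set $\Omega_x$ consists of action integrals, in agreement with the picture of Voros \cite{V83}. Solving \eqref{pde} by a series of iterated integrals is an old idea \cite{BB74,ShSt}, and integrals over simplices are a standard tool in the local ramified Cauchy problem \cite{Ko84,Le90}. Getmanenko \cite{G09,G11} continued the individual terms of such a series to a part of the expected surface and left its convergence open.

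Closest in method is the work of Sauzin \cite{Sa12} and Kamimoto--Sauzin \cite{KaSa} on convolution products. From it we take the Lipschitz deformation of a simplex, the sharing of a displacement among the variables according to weights, and the filtration of singular points by length. The use of an \'etale space follows \cite{GT}. Nikolaev \cite{Ni24} treats, by another method, the related problem of resurgence of formal WKB solutions when all zeros of $V$ are simple.

\subsection{Introducing contours}

The $n$-th term of our series is an integral over characteristics of \eqref{pde} that change direction $n$ times. Such a broken characteristic is given by a path from $x_0$ to $x$ and a sign function $\ve$ along it. It begins at a point $w$ of the initial line, where the data are evaluated. When $s$ moves, we must keep $w$ away from $0$ and the path away from $\TP$.

We choose a path for every sign function, with Lipschitz dependence on $\ve$ in the $L^1$ norm. Such a choice, called a contour, serves all $n$ at once and makes the series converge (Sec.~\ref{construction}). It remains to move a contour by a step whose size depends only on $\dist(s,\Omega_x)$. This is Proposition \ref{step}. We deduce the continuation statements from it in Sec.~\ref{continuation} and prove it in Sec.~\ref{proofstep}.

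\section{Conventions and notations}

\subsection{The potential}\label{potential}

Lengths in the $x$-plane and in $X$ are measured by $|V|^{1/2}|dx|$, and $d$ is the resulting distance. We assume only that \emph{$V$ is entire, has finitely many zeros, and this metric on $\C$ is complete}. By the Hopf--Rinow theorem for length spaces, closed balls in $\C$ are then compact. Every nonzero polynomial satisfies the assumption.

So do the entire functions admitted in \cite{GT}. For them, a curve that goes to infinity, and on which a primitive of $\sqrt V$ has constant argument $\pm\alpha$, has infinite length. Choose $r>0$ so small that all points outside some compact set are at distance $>2r$ from $\TP$. From such a point one can follow the field $e^{i\alpha}V^{-1/2}\partial_x$, and then $e^{-i\alpha}V^{-1/2}\partial_x$, for any times in $[-r,r]$. The resulting parallelogram is compact and contains a ball around the point whose radius depends only on $r$ and $\alpha$. Hence Cauchy sequences converge.

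\subsection{Action function and displacements}

Fix a branch $q=V^{1/4}$ on $X$ and put $z(x)=\int_{x_0}^x q^2\,dx$. Thus $z$ is a local isometry $X\to\C$. For a Lipschitz path $\beta$ in $X$, we denote by $\dot\beta$ the derivative of $z\circ\beta$. Let $\rho(y)$ be the minimum of $1$ and the distance from the image of $y\in X$ to $\TP$. The function $\rho$ is positive and $1$-Lipschitz. On $S_\alpha$ we use the metric $|d\pi_\alpha|$, and we write $|w|=|\pi_\alpha(w)|$.

For $y\in X$ and $\xi\in\C$, let $y+\xi$ be the end of the lift, starting at $y$, of the segment $[z(y),z(y)+\xi]$, if this lift exists. Define $w+\xi\in S_\alpha$ in the same way, using $\pi_\alpha$. Both operations are holomorphic on their open domains of definition, hence Lipschitz on compact subsets of them. We have:
\begin{equation}\label{defined}
y+\xi\ \text{ is defined if }|\xi|<\rho(y);\qquad
w+\xi\ \text{ is defined if }\xi\in K,\ |\xi|<|w|.
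\end{equation}
In the first case the lift stays over a compact subset of $\C\setminus\TP$. In the second case the segment misses $0$. Along it, the argument is either constant or moves towards the nearer of $\arg\xi$ and $\arg\xi+2\pi$ without reaching it. Both numbers lie in $[-\alpha,2\pi+\alpha]$.

\subsection{Two standard facts}

\emph{Stokes' formula} holds for Lipschitz maps: the pull-back of a closed smooth $n$-form under a Lipschitz map from a compact $(n+1)$-dimensional polytope has zero integral over the boundary \cite[4.1.14]{Fe}.

The \emph{monodromy theorem} will be used for local homeomorphisms of Hausdorff manifolds, in this form: if every path of a continuous family has a lift, and the initial points of the lifts vary continuously, then the lifts form a continuous family.

\section{Construction of the surface}\label{construction}

\subsection{A first order system}

Let $\phi$ be a primitive of $\psi_1$ on $S_\alpha$, and put $f_\pm=\frac12\big(q(x_0)\psi_0\pm q(x_0)^{-1}\phi\big)$. Consider the problem
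\begin{equation}\label{system}
\partial_xu_\pm=\pm q^2\partial_su_\pm+\frac{q'}{q}\,u_\mp,\qquad u_\pm|_{x=x_0}=f_\pm .
\end{equation}
If $u_\pm$ solve it and $\Psi=q^{-1}(u_++u_-)$, then $\Psi_x=q\,\partial_s(u_+-u_-)$ and $\Psi_{xx}=q^4\Psi_{ss}$. So $\Psi$ solves our Cauchy problem. With $\omega=dq/q$ and $\kappa=\pm$, the integral form of \eqref{system} is
\begin{equation}\label{volterra}
u_\kappa(x,s)=f_\kappa\big(s+\kappa z(x)\big)+\int_{x_0}^x u_{-\kappa}\big(y,\,s+\kappa(z(x)-z(y))\big)\,\omega(y).
\end{equation}

\subsection{Contours}

Let $\cE$ be the set of step functions $\ve:[0,1]\to\{\pm1\}$, taken up to their values at finitely many points, with the $L^1$ distance. A \emph{contour} $B$ over $(x,s)\in X\times\C$ is a pair of Lipschitz maps with relatively compact images,
$$
\cE\times[0,1]\to X,\quad(\ve,\tau)\mapsto\beta_\ve(\tau),\qquad\text{and}\qquad
\cE\to S_\alpha,\quad \ve\mapsto w_\ve,
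$$
such that, for all $\ve$,
\begin{equation}\label{contour}
\beta_\ve(0)=x_0,\qquad\beta_\ve(1)=x,\qquad \pi_\alpha(w_\ve)=s+\int_0^1\ve\dot\beta_\ve\,d\tau .
\end{equation}
We give the set of all contours the uniform distance. Taking $\ve\equiv1$ shows that $(x,s)$ depends continuously on $B$. For small $\xi,\eta\in\C$, the formulas
\begin{equation}\label{translate}
\beta_\ve(\tau)+\tau\xi,\qquad w_\ve+\Big(\eta+\xi\int_0^1\ve\,d\tau\Big)
\end{equation}
define a contour over $(x+\xi,s+\eta)$, which we call a \emph{translate} of $B$.

\subsection{The series attached to a contour}

Fix $\kappa=\pm$ and $n\ge0$. Let $\Delta_n=\{0\le t_1\le\dots\le t_n\le1\}$. For $t\in\Delta_n$, let $\ve=\ve(t)$ be the function that changes sign at each $t_j$ and has sign $\kappa$ after $t_n$; for $n=0$ it is the constant $\kappa$. Put
$$
H_{n,\kappa}(t)=\big(\beta_\ve(t_1),\dots,\beta_\ve(t_n),w_\ve\big).
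$$
By \eqref{contour}, this map takes values in the $n$-dimensional complex manifold
$$
Y=\Big\{(x_1,\dots,x_n,w)\in X^n\times S_\alpha:\ \pi_\alpha(w)=s+\kappa\sum_{j=0}^n(-1)^{n-j}\big(z(x_{j+1})-z(x_j)\big)\Big\},
$$
where $x_{n+1}=x$. Define
\begin{equation}\label{series}
u_\kappa(B)=\sum_{n\ge0}\int_{\Delta_n}H_{n,\kappa}^*\Big(f_{(-1)^n\kappa}(w)\ \omega(x_1)\wedge\dots\wedge\omega(x_n)\Big),
\qquad \Psi(B)=\frac{u_+(B)+u_-(B)}{q(x)} .
\end{equation}

This series converges. Indeed, $\|\ve(t)-\ve(\tilde t)\|_1\le2\sum|t_i-\tilde t_i|$, so all entries of the Jacobian matrix $(\partial z(x_j)/\partial t_i)$ are bounded almost everywhere by a constant independent of $n$. The functions $f_\pm$ and $\omega/dz$ are bounded on the images of $B$, and $\Delta_n$ has volume $1/n!$. By Hadamard's inequality, the $n$-th term has modulus at most
\begin{equation}\label{bound}
C^{n+1}n^{n/2}/n!\,.
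\end{equation}

\begin{Lemma}\label{invariance}
Let $B$ be a contour over $P=(x,s)$. There is a holomorphic function $\Psi_B$ on a neighborhood of $P$ such that $\Psi(\tilde B)=\Psi_B(\tilde P)$ for every contour $\tilde B$ close enough to $B$, where $\tilde P$ is the point under $\tilde B$. The neighborhood and the required closeness do not depend on the initial data.
\end{Lemma}

\textsc{Proof.} Define $\Psi_B(x+\xi,s+\eta)$ as the value of $\Psi$ on the translate \eqref{translate}. The integrands in \eqref{series} are holomorphic in $(\xi,\eta)$, and \eqref{bound} holds uniformly for small $(\xi,\eta)$. Hence $\Psi_B$ is holomorphic.

Both $\tilde B$ and the translate of $B$ over $\tilde P$ are obtained from $B$ by adding small complex increments to $\beta_\ve(\tau)$ and $w_\ve$. Interpolate linearly between the two sets of increments. Conditions \eqref{contour} are affine in the increments, so we obtain contours over $\tilde P$. For each $n$ and $\kappa$ they give a Lipschitz homotopy $\Delta_n\times[0,1]\to Y$, where $Y$ is taken over $\tilde P$.

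The form in \eqref{series} is holomorphic of top degree on $Y$, hence closed. On each face of $\partial\Delta_n\times[0,1]$ we have $x_j=x_{j+1}$ for some $j\in\{0,\dots,n\}$, so the pull-back of the form to that face vanishes. By Stokes' formula, the two contours give the same integral. (For $n=0$ this holds because $Y$ is discrete.) $\Box$

\subsection{The \'etale space}

Consider the sheaf on $X\times\C$ whose sections are families of holomorphic functions indexed by all the initial data $\psi$. By the identity theorem its \'etale space is Hausdorff. This space is locally biholomorphic to $X\times\C$, and it carries a tautological holomorphic function for each $\psi$.

A contour $B$ over $P$ defines a point $[B]$ of the \'etale space, namely the germ at $P$ of the family of functions $\Psi_B$. If $\tilde B$ is close to $B$, then Lemma \ref{invariance}, applied to the translates of $\tilde B$, shows that $[\tilde B]$ is the germ of the same family at $\tilde P$. Therefore \emph{the map $B\mapsto[B]$ is continuous}.

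To control the lengths of the paths we introduce the functions
$$
e(v)=|v|\cos\alpha+\Re v\quad(v\in\C),\qquad \Lambda(x)=2d(x_0,x)+1 .
$$
The function $e$ is subadditive, $e(v)\le2|v|$, and $e\le0$ on $-K$. Call a contour over $(x,s)$ \emph{admissible} if
\begin{equation}\label{admissible}
\sup_{\ve\in\cE}\int_0^1e(\ve\dot\beta_\ve)\,d\tau<\Lambda(x).
\end{equation}
Small translates of an admissible contour are admissible. So the points $[B]$ with $B$ admissible form an open subset $\cS'$ of the \'etale space.

For $w\in S_\alpha$, let $B_w$ be the admissible contour $\beta_\ve\equiv x_0$, $w_\ve\equiv w$. Put $h(w)=[B_w]$. This is a continuous, hence holomorphic, lift of $w\mapsto(x_0,\pi_\alpha(w))$. \emph{We define $\cS$ as the connected component of $\cS'$ that contains $h(S_\alpha)$}, and $p$ as its projection to $X\times\C$.

\subsection{Solving the Cauchy problem}

We prove part 1) of Theorem \ref{surface}. In a translate of $B_w$, all the paths $\beta_\ve$ are one and the same segment. For such a contour, \eqref{series} is the series obtained by iterating \eqref{volterra}. Thus the tautological function attached to $\psi$ solves the Cauchy problem near $h(S_\alpha)$. Since $\cS$ is connected, it satisfies \eqref{pde} on all of $\cS$. It is the only solution, because \eqref{pde} and the data determine the Taylor series of a solution at the points of $h(S_\alpha)$. $\Box$

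\subsection{Surjectivity of the projection}

We prove part 2). Choose a smooth path $\beta$ from $x_0$ to $x$ of length $R<d(x_0,x)+\frac12$. Identify the left half-plane with the part $\pi/2<\arg w<3\pi/2$ of $S_\alpha$. For $\Re s<-R$, the formulas
$$
\beta_\ve=\beta,\qquad w_\ve=s+\int_0^1\ve\dot\beta\,d\tau
$$
define a contour over $(x,s)$. It is admissible because $2R<\Lambda(x)$, and it depends continuously on $s$. This gives a section of $\cS'$ over $\{x\}\times\{\Re s<-R\}$.

Now replace $\beta(\tau)$ by $\beta(\mu\tau)$, with $\mu$ decreasing from $1$ to $0$. By the triangle inequality, the shortened path has length less than $d(x_0,\beta(\mu))+\frac12$. We get a continuous family of admissible contours that ends at $B_s$. Hence the section lies in $\cS$. $\Box$

\section{Infinite continuation in the direction of $K$}\label{continuation}

\subsection{The set $\Omega_x$}

Let $\Sigma=\{(x,y)\in\C^2:y^2=V(x)\}$ and $\lambda=y\,dx$. We measure lengths in $\Sigma$ by $|\lambda|$, so closed balls in $\Sigma$ are compact. Given $x\in X$, consider the paths $c$ in $\Sigma$ of finite length that begin over the image of $x_0$, end over the image of $x$, and pass over $\TP$ finitely many times. Put
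$$
\Omega_x=\Big\{-\int_c\lambda\ :\ \int_c\big(|\lambda|\cos\alpha+\Re\lambda\big)\le\Lambda(x)+2\Big\}.
$$

\begin{Lemma}\label{finite}
Each half-plane $\Re s\le R$ contains only finitely many points of $\Omega_x$.
\end{Lemma}

\textsc{Proof.} Such points come from paths of length at most $(\Lambda(x)+2+R)/\cos\alpha$. Parametrize these paths by $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, any sequence of them has a uniformly convergent subsequence with fixed end points.

The form $\lambda$ has a continuous primitive near every point of $\Sigma$. Over a turning point $v$, termwise integration gives one of the form $y\,(x-v)g(x)$ with $g$ holomorphic. Consequently, $\int_c\lambda$ is eventually constant along the subsequence. So there is no infinite sequence of distinct values. $\Box$

\subsection{Lifting segments}

\begin{Prop}\label{step}
Let $B$ be an admissible contour over $(x,s)$, and let $0<\delta\le\min(1,\dist(s,\Omega_x))$. For $\eta\in K$ with $|\eta|\le\delta/2$ there are admissible contours $B^\eta$ over $(x,s+\eta)$ that depend continuously on $\eta$, with $B^0=B$.
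\end{Prop}

This is proved in Sec.~\ref{proofstep}. Let us deduce part 3) of Theorem \ref{surface}. By Lemma \ref{finite}, the segment $[s,s']$ is at distance at least $\delta$ from $\Omega_x$, for some $\delta\in(0,1]$. Cut it into finitely many pieces of length at most $\delta/2$. The given point over $s$ is $[B]$ for some admissible $B$. Applying the Proposition to each piece in turn, we get a continuous family of admissible contours over $\{x\}\times[s,s']$ that begins at $B$. Its image under $B\mapsto[B]$ is the required lift. $\Box$

\subsection{Proof of Theorem \ref{main}}

Part 1) follows from Lemma \ref{finite}. Introduce real affine coordinates $(a,b)$ along $e^{i\alpha}$ and $e^{-i\alpha}$ in which
$$
\bU=(0,a_0)\times(0,b_0),\qquad \bU+K=(0,\infty)\times(0,\infty).
$$
The set $(\bU+K)\setminus\bU$ is stable under addition of $K$, which gives 2).

Put $W=(\bU+K)\setminus(\Gamma+\elr_{-\alpha})$. By 1), this set is open. For $(a,b)\in W$ and small $t>0$, consider the broken line
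$$
(ta,tb)\ \longrightarrow\ (a,tb)\ \longrightarrow\ (a,b).
$$
Its second segment lies in $W$, because the cuts point in the direction of increasing $b$. Only finitely many points of $\Gamma$ have coordinates at most $(a+1,b+1)$, and their second coordinates are positive. Hence, for all small $t$ and locally uniformly in $(a,b)$, the first segment also lies in $W$ and begins in $\bU$.

The broken line meets $\bU$ in an initial arc, and it meets $\Omega_x$ only in finitely many points of that arc. Lift it by means of $\sigma$ up to a point of $\bU$ beyond these points, and from there on by Theorem \ref{surface}, 3). If it stays in $\bU$, use $\sigma$ throughout.

By the monodromy theorem, the end of the lift depends continuously on $(a,b,t)$. The fibers of $p_x$ are discrete, so it does not depend on the small number $t$. We obtain a section over $W$ that equals $\sigma$ on $\bU$. The extension is unique because $W$ is connected and $\cS_x$ is Hausdorff. $\Box$

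\medskip
\noindent{\bf Remark.} By symmetry, Theorem \ref{main} also holds with $\elr_\alpha$ in place of $\elr_{-\alpha}$. Likewise, lifting rays of direction $e^{i\alpha}$ extends the section of Theorem \ref{surface}, 2) to the whole cut plane $\C\setminus(\Omega_x+\elr_\alpha)$, for every $x\in X$.

\section{Proof of Proposition \ref{step}}\label{proofstep}

\subsection{A shortest path problem}

Fix $M>0$, $r_0>0$, a function $\ve\in\cE$, and a function $r:[0,1]\to[r_0,1]$. An \emph{itinerary} of duration $\tau\in[0,1]$ consists of an initial sign and of switching times $0\le a_1\le\dots\le a_m\le\tau$, where $m\ge0$. It determines a sign function $\chi$ on $[0,\tau]$ and a final sign. Its cost is
$$
\cost=M\,\big|\{\chi\ne\ve\}\cap[0,\tau]\big|+\sum_{i=1}^m r(a_i),
$$
where $|\cdot|$ is Lebesgue measure. Let $D$ be the infimum of the costs of itineraries of duration $1$.

The next lemma is a case of max-flow min-cut duality \cite{FF}. As for planar networks \cite{Ha81}, the flow is built from distance functions.

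\begin{Lemma}\label{flow}
There is an $M$-Lipschitz real function $\theta$ on $[0,1]$ such that
$$
\theta(0)=\theta(1)=0,\qquad|\theta|\le r,\qquad \ve\theta'\ge0\ \text{ a.e.},\qquad\int_0^1\ve\theta'\,d\tau=2D .
$$
For fixed $M$ and $r_0$, it can be chosen so that $D$ and $\theta$ are Lipschitz functions of $(\ve,r)$, with the $L^1$ norm on $\ve$ and the uniform norm on $r$ and $\theta$.
\end{Lemma}

\textsc{Proof.} For $\kappa=\pm$, let $F_\kappa(\tau)$ be the infimum of the costs of itineraries of duration $\tau$ with final sign $\kappa$. Put $F=\min(F_+,F_-)$. Then $F_\kappa(0)=0$ and $F(1)=D$. Truncating an itinerary shows that $F$ is nondecreasing. Adding a switch at the end shows that $F_\kappa\le F+r$. Prolonging an itinerary without switches shows that
\begin{equation}\label{prolong}
F_\kappa(\tau')\le F_\kappa(\tau)+M\,\big|\{\ve\ne\kappa\}\cap[\tau,\tau']\big|\qquad(\tau\le\tau').
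\end{equation}
Define
$$
G_\kappa(\tau)=\min\Big(D,\ \inf_{\tau\le a\le1}F_\kappa(a)\Big),\qquad\theta=G_--G_+ .
$$
The function $G_\kappa$ is nondecreasing, with $G_\kappa(0)=0$ and $G_\kappa(1)=D$. Since $F$ is nondecreasing, $F\le G_\kappa\le F_\kappa\le F+r$. Hence $|\theta|\le r$ and $\theta(0)=\theta(1)=0$.

Inequality \eqref{prolong} also holds for $G_\kappa$. Indeed, $D$ and the values $F_\kappa(a)$ with $a\ge\tau'$ are at least $G_\kappa(\tau')$. For $a\in[\tau,\tau']$, apply \eqref{prolong} on $[a,\tau']$ and use $G_\kappa(\tau')\le F_\kappa(\tau')$. Thus $G_\kappa$ is $M$-Lipschitz, and it is constant on each interval where $\ve=\kappa$. It follows that $\theta$ is $M$-Lipschitz and that $\ve\theta'=G_+'+G_-'$ almost everywhere. This function is nonnegative and has integral $2D$.

Finally, an itinerary without switches costs at most $M$. So in computing $F_\kappa$ we may restrict to itineraries with at most $M/r_0$ switches. When $(\ve,r)$ is replaced by $(\tilde\ve,\tilde r)$, the cost of such an itinerary changes by at most $M\|\ve-\tilde\ve\|_1+(M/r_0)\sup|r-\tilde r|$. The same bound then holds for $F_\kappa$, $D$ and $G_\kappa$. $\Box$

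\subsection{A lower bound}

Let $B$ and $\delta$ be as in Proposition \ref{step}. Choose $M>0$ with $|\dot\beta_\ve|\le M$ for all $\ve$. Apply Lemma \ref{flow} to $\ve$ and $r=\rho\circ\beta_\ve$. These functions $r$ have a common positive lower bound, and they depend on $\ve$ in a Lipschitz way. We obtain $D_\ve$ and $\theta_\ve(\tau)$, which are Lipschitz in $(\ve,\tau)$. Put
$$
N_\ve=|w_\ve|+2D_\ve .
$$

\begin{Lemma}\label{lower}
We have $N_\ve\ge\delta$ for all $\ve\in\cE$.
\end{Lemma}

\textsc{Proof.} Otherwise, for some $\ve$ there is an itinerary of duration $1$ with $|w_\ve|+2\cost<\delta\le1$. Let $\chi$ be its sign function. At each switching time $r(a_i)<1$, so $r(a_i)$ is the actual distance from $\beta_\ve(a_i)$ to $\TP$.

Construct a path $c$ in $\Sigma$ as follows. Follow $\beta_\ve$ on the sheet $y=\chi q^2$. At each time $a_i$, go along a shortest path to $\TP$ and come back on the other sheet. These excursions have total length $2\sum r(a_i)$. Therefore
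$$
\Big|\int_c\lambda-\int_0^1\ve\dot\beta_\ve\,d\tau\Big|\le2\cost,\qquad
\int_c\big(|\lambda|\cos\alpha+\Re\lambda\big)\le\int_0^1e(\ve\dot\beta_\ve)\,d\tau+4\cost .
$$
By the second inequality and \eqref{admissible}, the point $\gamma=-\int_c\lambda$ belongs to $\Omega_x$. By the first one and \eqref{contour}, $|s-\gamma|\le|w_\ve|+2\cost<\delta$. This contradicts the choice of $\delta$. $\Box$

\subsection{Finishing the proof}

For $\eta\in K$ with $|\eta|\le\delta/2$, define $B^\eta$ by
$$
\beta^\eta_\ve(\tau)=\beta_\ve(\tau)-\frac{\theta_\ve(\tau)}{N_\ve}\,\eta,\qquad
w^\eta_\ve=w_\ve+\frac{|w_\ve|}{N_\ve}\,\eta .
$$
By Lemma \ref{lower}, the first increment has modulus at most $\frac12\rho(\beta_\ve(\tau))$. The second lies in $K$ and has modulus at most $\frac12|w_\ve|$. So, by \eqref{defined}, the arguments of both additions range over compact subsets of the domains of definition. Hence both maps are well defined and Lipschitz, have relatively compact images, and depend continuously on $\eta$ in the uniform distance. Clearly $B^0=B$.

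The end points of the paths do not move, since $\theta_\ve(0)=\theta_\ve(1)=0$. Moreover,
$$
s+\eta+\int_0^1\ve\dot\beta^\eta_\ve\,d\tau=\pi_\alpha(w_\ve)+\eta-\frac{2D_\ve}{N_\ve}\,\eta=\pi_\alpha(w^\eta_\ve).
$$
Thus $B^\eta$ is a contour over $(x,s+\eta)$. Finally,
$$
\ve\dot\beta^\eta_\ve-\ve\dot\beta_\ve=-\frac{\ve\theta_\ve'}{N_\ve}\,\eta\ \in\ -K
$$
almost everywhere. Since $e$ is subadditive and $e\le0$ on $-K$, we get $e(\ve\dot\beta^\eta_\ve)\le e(\ve\dot\beta_\ve)$. So $B^\eta$ is admissible. This proves Proposition \ref{step}, and with it Theorems \ref{surface} and \ref{main}. $\Box$

\end{document}
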